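\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\normal{{\sf N}}
\def\sT{{\sf T}}
\def\bX{{\mathbf X}}
\def\bG{{\mathbf G}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\cG{{\cal G}}
\def\cB{{\cal B}}
\def\cU{{\cal U}}
\def\Prox{{\sf Prox}}
\def\diag{{\rm diag}}
\def\de{{\rm d}}
\def\eps{\varepsilon}
\def\htheta{\widehat\theta}
\def\htau{\widehat\tau}
\def\hb{\widehat b}
\def\hu{\widehat u}
\def\hv{\widehat v}
\def\ha{\widehat a}
\def\hxi{\widehat\xi}
\def\hg{\widehat g}
\def\hh{\widehat h}
\def\hR{\widehat R}
\def\hZ{\widehat Z}
\def\<{\langle}
\def\>{\rangle}

\title{High Dimensional Robust M-Estimation:\\ The Exact Law of the Extra Gaussian Noise}
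\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Karoui et al.\ predicted, and Donoho and Montanari proved, that a regression M-estimator with Gaussian design behaves as if the errors carried an extra Gaussian component, whose variance solves two scalar equations. The theorem describes empirical averages when the sample size $n$ and the dimension $p$ grow proportionally.

We give a finite-sample form of this result. For smooth, strongly convex losses and every $n>p$, we compute the exact law of the extra noise as a vector in $\reals^n$. For every convex loss and every error vector, we show that any Gaussian probability bound applies to this vector, at a cost of order $\sqrt{\min(p,n-p)}$. It follows that, unless the fit is degenerate, the estimation error satisfies the two equations with optimal accuracy and universal constants. In the proportional regime, for Huber's loss and many others, the whole vector becomes Gaussian in total variation. The main tool is an exact identity between the solution of a convex problem with a Gaussian matrix and the solution of Gordon's auxiliary problem. It also covers arbitrary convex penalties.
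\end{abstract}

\section{M-estimation in finite samples}

We observe $Y=\bX\theta_0+W$, where $\bX\in\reals^{n\times p}$ has i.i.d.\ $\normal(0,1/n)$ entries and rows $X_1,\dots,X_n$. Given a convex loss $\rho:\reals\to\reals$, we estimate $\theta_0$ by
\begin{equation}\label{eq:Mest}
\htheta\in\arg\min_{\theta\in\reals^p}\sum_{i=1}^n\rho\big(Y_i-\<X_i,\theta\>\big).
\end{equation}
We assume $n>p\ge1$ and write
\[
m=\min(p,n-p),\qquad \htau=\|\htheta-\theta_0\|/\sqrt n .
\]
Unless stated otherwise, $W$ is an arbitrary deterministic vector. Random errors independent of $\bX$ are covered by conditioning. Norms are Euclidean, $\gamma_n$ is the standard Gaussian measure on $\reals^n$, and $c,C$ are positive constants that may change from line to line.

\subsection{Extra Gaussian noise without a limit}

Let $\Prox(z;b)=\arg\min_x\{b\rho(x)+(x-z)^2/2\}$, and let $\Psi(z;b)=z-\Prox(z;b)$ be the effective score. Suppose that the errors are i.i.d.\ with finite variance, that $\rho''$ is bounded above and away from zero, and that $n/p\to\delta\in(1,\infty)$. Donoho and Montanari \cite[Theorem 4.1 and its corollaries]{DM16} proved that $\htau\to\tau_*$, where $(\tau_*,b_*)$ solves
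\begin{equation}\label{eq:FP}
\tau^2=\delta\,\E\,\Psi(W_1+\tau Z_1;b)^2,\qquad \frac1\delta=\E\,\Psi'(W_1+\tau Z_1;b),
\end{equation}
with $Z_1\sim\normal(0,1)$ independent of $W_1$. This confirmed a prediction of \cite{EBBLY13}. The explanation is that the adjusted residuals have the empirical distribution of $W_1+\tau_*Z_1$: an extra Gaussian noise is added to the errors.

The limit is now known for non-smooth and penalized problems and for non-Gaussian designs \cite{EK18,TAH18,BK23,HS23}. Less is known at finite $n$. For Huber's loss, the best error bound we know is of order $n^{-1/3}\log n$, due to Li and Wei \cite{LW24}. Section \ref{sec:disc} discusses further related work.

We define the extra noise as an explicit vector $\hZ\in\reals^n$, for which
\begin{equation}\label{eq:res}
Y-\bX\htheta=\Prox(W+\htau\hZ;\hb)
\end{equation}
holds exactly. Scalar functions act on vectors coordinatewise. Our results are the following.
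\begin{enumerate}
\item \emph{The law of $\hZ$} (Theorem \ref{thm:law}). Under smoothness and strong convexity, its density with respect to $\gamma_n$ is an integral of explicit Poisson--binomial probabilities. For any convex loss, $\prob(\hZ\in E)$ exceeds $\gamma_n(E)$ by at most a factor of order $\sqrt m$, up to logarithms, for every Borel set $E$.
\item \emph{The variance formula} (Theorem \ref{thm:var}). With probability $1-e^{-t}$, $t\ge\log n$, the error $\htau$ satisfies \eqref{eq:FP} up to a defect $C(\sqrt{mt}+t)/n$. The constant is universal and the order is optimal. There is no assumption on the convex loss, the errors, or the ratio $n/p>1$.
\item \emph{Rates} (Theorems \ref{thm:all} and \ref{thm:prop}). For the losses of \cite{DM16}, $\htau/\tau_*-1$ is of order $m^{-1/2}$, uniformly over all $n>p$ and all error vectors. At fixed $\delta$, the rate is $\sqrt{\log n/n}$ for every convex loss.
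\item \emph{Total variation} (Theorem \ref{thm:prop}). For Huber's loss and many others, with probability tending to one, $\hZ$ \emph{equals} a standard Gaussian vector independent of $W$.
\end{enumerate}
These statements concern the event that the fit is proper, which excludes exact recovery of $\theta_0$ and exact interpolation. This event has probability one in the usual cases, see Section \ref{sec:scores}.

\subsection{Proof strategy: comparing densities}

The proof has three steps.
\begin{itemize}
\item We compute the density of the solution of a convex problem with a Gaussian matrix, and that of the solution of Gordon's auxiliary problem. Both involve the same polynomial in two variables, with nonnegative coefficients. The auxiliary problem uses all of its terms, and the original problem only the diagonal ones.
\item For M-estimation, the auxiliary problem is a sample version of \eqref{eq:FP}, and the share of the diagonal terms is a Poisson--binomial probability.
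\item We analyze the sample equations, which involve only sums of independent variables, and transfer the conclusions to $\htheta$.
\end{itemize}

\subsection{Underlying tools}

The auxiliary problem is the one in Gordon's inequality \cite{Gor88} and in the convex Gaussian min-max theorem \cite{Sto13,TOH15}. Those results compare optimal \emph{values}. Passing from values to solutions requires curvature and loses a square root, which is the source of the $n^{-1/4}$ rates for the Lasso in \cite{MM21,CMW23}. We compare the solutions directly.

The density computation is of Kac--Rice type. Such computations were applied to empirical risks, at exponential accuracy, in \cite{MBB20,AMS25}. Computing Gaussian determinants exactly through their minors is a technique we take from \cite{AT07}. The unpenalized formula was suggested by the Steiner and Crofton formulas for convex cones \cite{MT14,ALMT14}, although the proof does not use them.

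\section{An exact comparison with Gordon's problem}

\subsection{Two systems of equations}

In this section $n$ and $p$ are arbitrary, $F:\reals^n\to\reals$ and $J:\reals^p\to\reals$ are convex, and $\bG\in\reals^{n\times p}$ has i.i.d.\ $\normal(0,1)$ entries. A vector $x$ minimizes $F(\bG x)+J(x)$ if and only if there is a dual vector $u$ with
\begin{equation}\label{eq:PO}
u\in\partial F(\bG x),\qquad -\bG^\sT u\in\partial J(x).
\end{equation}
Call a pair $(x,u)$ \emph{proper} if $x\ne0$ and $u\neq0$. For a proper pair, write
\[
e=x/\|x\|,\qquad f=u/\|u\|,\qquad P_e=I-ee^\sT,\qquad P_f=I-ff^\sT .
\]

Given $g\in\reals^n$ and $h\in\reals^p$, put $\alpha=\<h,e\>$ and $\beta=\<g,f\>$. A proper pair solves \emph{Gordon's equations} if $\alpha,\beta>0$ and
\begin{equation}\label{eq:AO}
u\in\partial F\big(\|x\|(g-\alpha f)\big),\qquad \|u\|(h-\beta e)\in\partial J(x).
\end{equation}
These are the saddle point conditions for
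\[
\|x\|\<g,u\>-\|u\|\<h,x\>+J(x)-F^*(u),
\]
where $F^*$ is the convex conjugate. This function is convex in $x$ and concave in $u$ on the convex set $\{\<h,x\>>0,\ \<g,u\>>0\}$.

Call $(F,J)$ \emph{regular} if both functions are $C^2$, if $cI\preceq\nabla^2F\preceq CI$, and if either $J$ is strongly convex or $n\ge p$. In that case define
\[
M(\bG)=\begin{pmatrix}\nabla^2F^*(u)&-\bG\\ \bG^\sT&\nabla^2J(x)\end{pmatrix},
\qquad \bG_0=ge^\sT-fh^\sT,
\]
and expand
\begin{equation}\label{eq:poly}
{\cal D}(s,s')=\det\big(M(\bG_0)+\diag(sP_f,s'P_e)\big)=\sum_{k,l}c_{kl}\,s^k{s'}^l,
\qquad q(s)=\sum_kc_{kk}s^k .
\end{equation}
We will see that $c_{kl}\ge0$. At a solution of \eqref{eq:AO}, set
\begin{equation}\label{eq:Pi}
\Pi=\frac{q(\alpha\beta)}{{\cal D}\big(\alpha\|x\|/\|u\|,\ \beta\|u\|/\|x\|\big)}\in[0,1].
\end{equation}
A solution at which the denominator is nonzero is the only solution. If there is no such solution, set $\Pi=0$.

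\subsection{The comparison identity}

Let $\cP$ be the event that \eqref{eq:PO} has exactly one solution $(x,u)$, and that this solution is proper.

\begin{thm}\label{thm:gordon}
{\bf (Exact comparison.)} After enlarging the probability space, there are random $\widehat\alpha,\widehat\beta>0$ such that, on $\cP$, the solution of \eqref{eq:PO} also solves Gordon's equations for
\begin{equation}\label{eq:gh}
\hg=\bG e+\widehat\alpha f,\qquad \hh=-\bG^\sT f+\widehat\beta e .
\end{equation}
The measure $\prob(\cP,(\hg,\hh)\in\cdot\,)$ has a density $w$ with respect to $\gamma_{n+p}$, and
\[
w(g,h)\le\sqrt{2\pi}\,\big(\|g\|+\|h\|\big).
\]
If $(F,J)$ is regular, then $w=\sqrt{2\pi}\,(\alpha+\beta)\,\Pi$.
\end{thm}

The proof is in Appendix \ref{app:gordon}. In particular, any property that holds for the solutions of Gordon's equations with probability $1-o((n+p)^{-1})$ holds for the solution of \eqref{eq:PO} on $\cP$, outside an event of probability $o(1)$. No gap in the objective is needed.

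\section{Exact description of the M-estimator}

\subsection{Effective scores and the sample equations}\label{sec:scores}

A dual vector for \eqref{eq:Mest} is a vector $\hu$ with $\hu_i\in\partial\rho(Y_i-\<X_i,\htheta\>)$ for all $i$ and $\bX^\sT\hu=0$. From now on, $\cP$ is the event that there are a minimizer $\htheta\neq\theta_0$ and a dual vector $\hu\ne0$. By Lemma \ref{lem:unique} below, both are then almost surely unique.

Suppose that $\rho$ has a unique minimizer and is differentiable at each $W_i$, and that $W$ is not constant. Then $\prob(\cP)=1$. Indeed, $\htheta=\theta_0$ or $\hu=0$ would force a fixed nonzero vector into the kernel of $\bX^\sT$ or the range of $\bX$.

Let $y\sim\chi^2_{p+1}$ be independent of the data. On $\cP$, define
\begin{equation}\label{eq:Zhat}
\hb=\frac{\htau\sqrt y}{\|\hu\|},\qquad \hR=Y-\bX\htheta+\hb\,\hu,\qquad \hZ=\frac{\hR-W}{\htau}.
\end{equation}
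Then $\Psi(\hR;\hb)=\hb\hu$, so \eqref{eq:res} holds. The vector $\hR$ is the adjusted residual of \cite{DM16} at a fixed point of their iteration with parameter $\hb$.

For $Z\in\reals^n$ and $\tau,b>0$, write
\[
\xi=\frac{\Psi(W+\tau Z;b)}{\tau},\qquad a=Z-\xi,\qquad S=\<a,\xi\>,\qquad D_i=\Psi'(W_i+\tau Z_i;b).
\]
The \emph{sample equations} for $(Z,y)$ are
\begin{equation}\label{eq:sample}
\|\xi\|^2=y,\qquad \<Z,\xi\>=y .
\end{equation}
Equivalently, $\|\xi\|^2=y$ and $\|a\|^2=\|Z\|^2-y$. The pair $(\htau,\hb)$ solves them for $(\hZ,y)$, because
\[
\hxi=\sqrt y\,\hu/\|\hu\|\qquad\text{and}\qquad \ha=\bX(\theta_0-\htheta)/\htau
\]
are orthogonal.

\begin{lemma}\label{lem:unique}
Almost surely on $\cP$, the minimizer and the dual vector are unique. Given $\cP$, the variable $\|\ha\|^2=\|\hZ\|^2-y$ has law $\chi^2_{n-p+1}$ and is independent of $(\bX(\theta_0-\htheta),y)$. The direction of $\htheta-\theta_0$ is uniform and independent of $(\hZ,y,\htau)$.
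\end{lemma}

\subsection{The law of the extra noise}

Suppose that $\rho$ is $C^2$, with $\rho''$ bounded above and away from zero. By Lemma \ref{lem:sign}, the sample equations have at most one solution with $a\ne0$. At such a solution, let $H=\diag\,\rho''(W+\tau a)$. Compress $H^{-1}$ to $a^\perp$, invert it there, and compress the result to $\{a,\xi\}^\perp$. Call the resulting eigenvalues $\eta_1,\dots,\eta_{n-2}$, and put $d_j=b\eta_j/(1+b\eta_j)$.

Since $D_i=bH_{ii}/(1+bH_{ii})$, Cauchy interlacing gives, in increasing order,
\begin{equation}\label{eq:interlace}
D_{(j)}\le d_{(j)}\le D_{(j+2)} .
\end{equation}

\begin{thm}\label{thm:law}
{\bf (Law of the extra noise.)} Let $\rho$ be convex, $W\in\reals^n$ and $n>p$.
\begin{enumerate}
\item[(a)] The measure $\prob(\cP,(\hZ,y)\in\cdot\,)$ has a density $\varpi\le1$ with respect to $\gamma_n(\de Z)\,\de y$.
\item[(b)] If $\rho$ is $C^2$, with $\rho''$ bounded above and away from zero, then
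\[
\varpi(Z,y)=\prob\big(B_1+\dots+B_{n-2}=p-1\big),\qquad B_j\sim{\rm Bernoulli}(d_j)\ \text{independent},
\]
when \eqref{eq:sample} has a solution with $a\neq0$. Otherwise $\varpi(Z,y)=0$.
\item[(c)] If $\rho'$ is Lipschitz and $\kappa=\sup\rho''/\inf\rho''<\infty$, then $\varpi\le C\sqrt{\kappa/m}$, with $C$ universal.
\end{enumerate}
\end{thm}

Lemma \ref{lem:unique} and Theorem \ref{thm:law} are proved in Appendix \ref{app:law}. In case (b) they determine the joint law of $\htheta$ and the residuals. Note that both equations in \eqref{eq:FP} appear exactly: \eqref{eq:sample} contains the first, and the Bernoulli constraint is a randomized form of the second.

\begin{coro}\label{cor:transfer}
{\bf (Transfer of Gaussian bounds.)} Let $E\subseteq\reals^n$ be a Borel set with $\gamma_n(E)>0$, and let $\ell=\log(e/\gamma_n(E))$. For every convex loss, with $C$ universal,
\[
\prob(\cP,\hZ\in E)\le C\big(\sqrt{m\ell}+\ell\big)\,\gamma_n(E).
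\]
In case (c) of Theorem \ref{thm:law}, the right side can be replaced by $C\sqrt\kappa\,\ell\,\gamma_n(E)$.
\end{coro}

\begin{proof}
We have $y\sim\chi^2_{p+1}$ and $\|\hZ\|^2-y\sim\chi^2_{n-p+1}$. Use the one with fewer degrees of freedom. Outside an event of probability $e^{-\ell}\le\gamma_n(E)$, it confines $y$ to an interval of length $C(\sqrt{m\ell}+\ell)$ determined by $\hZ$. Integrate the bound on $\varpi$ over this interval.
\end{proof}

For example, outside an event of vanishing probability, on $\cP$ we have $\max_i|\hZ_i|\le2\sqrt{\log n}$, and the empirical distribution of $\hZ$ is within $C\sqrt{\log n/n}$ of $\normal(0,1)$ in Kolmogorov distance. This holds uniformly over convex losses, error vectors and $p<n$.

\subsection{Example}

Least squares gives a check on Theorem \ref{thm:law}. Let $\rho(x)=x^2/2$ and $W\ne0$. All $d_j$ equal $d=b/(1+b)$. Split $Z$ into its component $Z_\parallel$ along $W$ and the remainder $Z_\perp$. For each $d\in(0,1)$, the equation $S=0$ determines $\tau$, and then
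\[
y=d\|Z_\perp\|^2+\tfrac12Z_\parallel\Big(Z_\parallel+\sqrt{Z_\parallel^2+4d(1-d)\|Z_\perp\|^2}\Big).
\]
This increases with $d$, and $\E\,\partial y/\partial d=n-1$ by symmetry in $Z_\parallel$. The theorem therefore says that $\hb/(1+\hb)$ has density $(n-1)\binom{n-2}{p-1}d^{p-1}(1-d)^{n-p-1}$, which is the ${\rm Beta}(p,n-p)$ density.

Directly, $\hb$ has the law of $\chi_p\chi_{p+1}/(\chi_{n-p}\chi_{n-p+1})$, with independent factors. Since $\chi_k\chi_{k+1}\sim{\rm Gamma}(k)$, the two computations agree.

\section{Characterization of M-estimators}

For $Z\sim\gamma_n$, define
\[
\nu(\tau,b)=\frac1{\tau^2}\sum_{i=1}^n\E\,\Psi(W_i+\tau Z_i;b)^2,\qquad
\mu(\tau,b)=\sum_{i=1}^n\E\,\Psi'(W_i+\tau Z_i;b).
\]
The equations $\nu=\mu=p$ are \eqref{eq:FP}, with $\delta=n/p$ and with the empirical distribution of the errors.

\begin{thm}\label{thm:var}
{\bf (Finite-sample variance formula.)} There is a universal constant $C$ such that the following holds for every convex $\rho$, every $W\in\reals^n$, all $n>p$ and all $t\ge\log n$. With probability at least $1-e^{-t}$, either $\cP$ fails or there is $b>0$ with
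\begin{equation}\label{eq:defect}
|\nu(\htau,b)-p|+|\mu(\htau,b)-p|\le C\big(\sqrt{mt}+t\big).
\end{equation}
\end{thm}

The proof is in Appendix \ref{app:var}. Let $V(\psi,F)=\int\psi^2\de F/(\int\psi'\de F)^2$ be Huber's variance functional. Let $\widetilde F$ be the empirical distribution of the errors convolved with $\normal(0,\htau^2)$. Then $V(\Psi(\cdot\,;b),\widetilde F)=n\htau^2\nu/\mu^2$. For $t\le cp$, the bound \eqref{eq:defect} thus gives
\[
\frac1p\|\htheta-\theta_0\|^2=V\big(\Psi(\cdot\,;b),\widetilde F\big)\,\Big(1+O\big(\sqrt{t/p}\big)\Big),
\]
which is \cite[Corollary 4.2]{DM16} at finite $n$.

The order in \eqref{eq:defect} cannot be improved for $t\le cm$. For least squares, $\htau^2/\|W\|^2$ is a ${\rm Beta}(p/2,(n-p)/2)$ variable divided by an independent $\chi^2_{n-p+1}$. It has relative deviations of order $\sqrt{t/m}$ with probability $e^{-t}$. On the other hand, a defect $\Delta\le cm$ in the equations changes $\tau$ by a relative amount $O(\Delta/m)$.

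Theorem \ref{thm:var} bounds the defect in the equations. The distance from $\htau$ to their solution depends also on how well conditioned they are. The next two theorems, proved in Appendix \ref{app:rates}, bound this distance.

\begin{thm}\label{thm:all}
{\bf (All aspect ratios.)} Let $\rho'$ be Lipschitz with $\kappa=\sup\rho''/\inf\rho''<\infty$. Let $W$ be non-constant, and let $(\tau_*,b_*)$ solve $\nu=\mu=p$. There are $c,C$ depending only on $\kappa$ such that, for all $n>p$ and $1\le t\le cm$,
\[
\prob\Big(\big|\htau/\tau_*-1\big|>C\sqrt{t/m}\Big)\le e^{-t}.
\]
\end{thm}

For these losses, the formula of \cite{DM16} is therefore accurate whenever $p\to\infty$ and $n-p\to\infty$, however slowly.

\begin{thm}\label{thm:prop}
{\bf (Proportional regime.)} Let $\rho$ be convex and $n/p\to\delta\in(1,\infty)$. Let the errors be i.i.d., independent of $\bX$ and not almost surely constant, with $\E\,\Psi(W_1;1)^2<\infty$. Let $(\tau_*,b_*)\in(0,\infty)^2$ solve \eqref{eq:FP}.
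\begin{enumerate}
\item[(a)] We have $\prob(\cP)\to1$ and $\htau\to\tau_*$ in probability. If also $\E\,\Psi(W_1;1)^4<\infty$ and $n/p=\delta+O(n^{-1/2})$, then $\htau-\tau_*=O_P(\sqrt{\log n/n})$.
\item[(b)] Suppose that $\Psi'(\cdot\,;1)$ has a version of bounded variation, which lies in $(0,1)$ on a set of positive measure. Then, on an enlarged probability space, there is $Z\sim\normal(0,I_n)$ independent of $W$ such that
\[
\prob\big(\cP,\ \hR=W+\htau Z\big)\to1 .
\]
Under the additional assumptions in (a), $\htau-\tau_*=O_P(n^{-1/2})$.
\end{enumerate}
\end{thm}

The moment conditions are automatic for Lipschitz losses, for which \cite{BK23} gives conditions for a solution of \eqref{eq:FP} to exist. Part (a) covers least absolute deviations and quantile regression. Part (b) covers the Huber, pseudo-Huber and log-cosh losses, and $|x|^q$ for $q>1$.

\section{Discussion}\label{sec:disc}

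Theorem \ref{thm:gordon} allows any convex $F$ and $J$. It thus applies to three of the extensions listed in \cite[Section 5]{DM16}: randomly scaled rows, non-smooth losses, and convex penalties. A general covariance for the rows of $\bX$ is removed by a linear change of $\theta$. Three points remain.
\begin{enumerate}
\item Theorem \ref{thm:var} is optimal at confidence levels $1-1/n$ and above. We have not removed the condition $t\ge\log n$ for all convex losses. In particular, for piecewise linear losses our rate at constant confidence contains a factor $\sqrt{\log n}$.
\item For penalized estimators, Theorem \ref{thm:gordon} reduces finite-sample questions to Gordon's equations. We have not analyzed those equations here.
\item The design is Gaussian. Theorem \ref{thm:law} fails for discrete designs, since the law of $\hZ$ is then singular.
\end{enumerate}

Leave-one-out and Stein arguments give Gaussian approximations for individual residuals and coefficients under smoothness conditions \cite{EK18,BS22,BSZ22}; see also \cite{Lou26} for a recent central limit theorem. Message passing methods give approximations in Euclidean norm for the iterates of an algorithm \cite{LW24,Ree25}, and have recently been extended to heteroscedastic Huber regression \cite{ZVZ26}. We know of no earlier comparison of the whole residual vector with its Gaussian model that holds for arbitrary events or in total variation.

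\appendix

\section{Properties of $\Psi$ and of the sample equations}\label{app:basic}

We have $\Psi(x+bu;b)=bu$ if and only if $u\in\partial\rho(x)$. Both $\Psi$ and $\Prox$ are nondecreasing and $1$-Lipschitz in $z$. For $k>0$,
\begin{equation}\label{eq:rescale}
\Psi\big(z+(k-1)\Psi(z;b);\,kb\big)=k\,\Psi(z;b).
\end{equation}
Hence $\Psi(z;kb)-\Psi(z;b)$ lies between $0$ and $(k-1)\Psi(z;b)$. In particular, $\Psi(z;b)$ has a fixed sign as $b$ varies, and its modulus is continuous and nondecreasing in $b$. It tends to zero as $b\to0$, while $\rho(\Prox(z;b))\to\inf\rho$ as $b\to\infty$.

By \eqref{eq:rescale}, $\Psi$ is jointly differentiable wherever it is differentiable in $z$, and $b\,\partial_b\Psi=(1-\Psi')\Psi$ there. Use the coordinates $\lambda=(\log(1/\tau),\log(b/\tau))$, and let $D=\diag(D_i)$. At fixed $Z$,
\begin{equation}\label{eq:dxi}
\de\xi=-\de a=-Da\,\de\lambda_1+(I-D)\xi\,\de\lambda_2 .
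\end{equation}
The Jacobian of $\lambda\mapsto\frac12(\|a\|^2,\|\xi\|^2)$ is therefore
\begin{equation}\label{eq:jac}
\begin{pmatrix}A&B-S\\-B&Q\end{pmatrix},\qquad A=\<a,Da\>,\quad B=\<a,D\xi\>,\quad Q=\<\xi,(I-D)\xi\>.
\end{equation}

\paragraph{Smoothing.} For $0<\eps<1/2$, put
\[
\Psi_\eps(z;1)=(1-2\eps)\,\E\,\Psi(z+\eps Z_1;1)+\eps z .
\]
This is a smooth function with derivative in $[\eps,1-\eps]$. It is the effective score of a smooth loss $\rho_\eps$ with $\rho_\eps''$ bounded above and away from zero. Normalize $\rho_\eps(0)=\rho(0)$. As $\eps\to0$ the graphs of the subdifferentials converge, so $\rho_\eps\to\rho$ and $\Psi_\eps\to\Psi$ locally uniformly.

\medskip
Throughout the remaining discussion of M-estimation, $F(v)=\sum_i\rho(W_i+v_i)$. For any $(Z,\tau,b)$ we have $(\tau/b)\xi\in\partial F(\tau a)$.

\begin{lemma}\label{lem:sign}
Let $(\htau,\hb)$ solve \eqref{eq:sample} for some $Z$ and $y>0$, with associated vectors $\ha,\hxi$. If $\|\xi\|^2=y$ at $(\tau,b)$, then $(\tau-\htau)\,S(\tau,b)\ge0$. If $\rho$ is differentiable and strictly convex and $\ha\ne0$, then \eqref{eq:sample} has no other solution.
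\end{lemma}

\begin{proof}
Let $k=\tau/b$, $\widehat k=\htau/\hb$ and $r=y-\<\xi,\hxi\>=\|\xi-\hxi\|^2/2$. Then $\<\hxi,\ha\>=0$, $\<\hxi,a\>=r$ and $\<\xi,\ha\>=S+r$. By monotonicity of $\partial F$,
\[
0\le\<k\xi-\widehat k\hxi,\ \tau a-\htau\ha\>=k(\tau-\htau)S-r(k\htau+\widehat k\tau).
\]
This gives the first claim. If $S=0$, then $r=0$ and equality holds. Strict convexity gives $\tau a=\htau\ha$, hence $\tau=\htau$. Differentiability then gives $k=\widehat k$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $Z\sim\gamma_n$ and $\phi=(\phi_i(Z_i))_{i\le n}$, where each $\phi_i$ is nondecreasing and $1$-Lipschitz. Put $N=\E\|\phi\|^2$ and $M=\E\<Z,\phi\>=\sum_i\E\phi_i'$. For $s\ge1$, with probability at least $1-Ce^{-s}$,
\[
\big|\|\phi\|^2-N\big|+\big|\<Z,\phi\>-M\big|\le C\Big(\sqrt{(N+M)s}+s\Big).
\]
\end{lemma}

\begin{proof}
Gaussian concentration gives $|\|\phi\|-\sqrt N|\le C\sqrt s$. Bernstein's inequality gives $|\sum_i\phi_i'-M|\le C(\sqrt{Ms}+s)$. For $|k|\le1/2$, the change of variables $z\mapsto z+k\phi_i(z)$ shows that
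\[
\E\exp\Big\{-k\<Z,\phi\>-\tfrac12k^2\|\phi\|^2+\sum_i\log(1+k\phi_i')\Big\}=1 .
\]
Also $\log(1+k\phi_i')\ge(k-k^2)\phi_i'$. Apply Markov's inequality with both signs of $k$. With probability at least $1-2e^{-s}$,
\[
\Big|\<Z,\phi\>-\sum_i\phi_i'\Big|\le|k|\Big(\tfrac12\|\phi\|^2+\sum_i\phi_i'\Big)+\frac s{|k|}.
\]
Take $|k|=\frac12\sqrt{s/(N+M+s)}$.
\end{proof}

The lemma applies to $\phi=\xi$, with $(N,M)=(\nu,\mu)$. It also applies to $\phi=a$, with $(N,M)=(n-2\mu+\nu,\ n-\mu)$.

\section{Proof of the comparison identity (Theorem \ref{thm:gordon})}\label{app:gordon}

Assume first that $(F,J)$ is regular. Define
\begin{align*}
T_\bG(u,x)&=\big(\nabla F^*(u)-\bG x,\ \nabla J(x)+\bG^\sT u\big),\\
T_{g,h}(u,x)&=\big(\nabla F^*(u)-\|x\|g+\<h,x\>f,\ \nabla J(x)-\|u\|h+\<g,u\>e\big),
\end{align*}
the second on the set $\{\alpha>0,\beta>0\}$. Their zeros are the solutions of \eqref{eq:PO} and \eqref{eq:AO}.

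For almost every $\bG$, the map $T_\bG$ is a diffeomorphism of $\reals^{n+p}$ with Jacobian matrix $M(\bG)$. Indeed, solving $T_\bG=\zeta$ amounts to minimizing a strongly convex $C^2$ function of $x$.

Direct computation shows that $T_{g,h}(u,x)=T_{\bG_0}(u,x)$, and that the Jacobian determinant of $T_{g,h}$ is the denominator in \eqref{eq:Pi}. Each level set of $T_{g,h}$ is the set of saddle points of a convex--concave function, so it is convex. A point with nonzero Jacobian is therefore alone in its level set.

\subsection{The expected determinant}

Fix a deterministic proper pair $(x,u)$. Split
\[
\bG=\bG_0+P_f\bG P_e .
\]
The two terms are independent, and $T_\bG(u,x)=T_{\bG_0}(u,x)$. Define $c_{kl}$ and $q$ from this $\bG_0$ by \eqref{eq:poly}.

Choose orthonormal bases of $\reals^n$ and $\reals^p$ that contain $f$ and $e$. Then $c_{kl}$ is the sum of the principal minors of $M(\bG_0)$ obtained by deleting $k$ indices in $f^\perp$ and $l$ indices in $e^\perp$. The symmetric part of $M(\bG_0)$ is positive semidefinite, so all these minors are nonnegative.

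Expand $\det M(\bG)$ in products of a minor of $M(\bG)-M(\bG_0)$ and the complementary minor of $M(\bG_0)$. A minor of the first kind is either zero or, up to sign, a product of two minors of the Gaussian block $P_f\bG P_e$. Distinct minors of a standard Gaussian matrix are orthogonal in $L^2$, and a minor of size $k$ has second moment $k!$. So only principal minors with $k$ indices from each side survive in expectation. Each such minor is the square of a Gaussian minor. Hence
\begin{equation}\label{eq:Edet}
\E\big[\det M(\bG)\mid\bG_0\big]=\sum_kk!\,c_{kk}=\int_0^\infty q(s)e^{-s}\de s=:\overline q .
\end{equation}

\subsection{Matching the Gaussian variables}

Let $\omega=f^\sT\bG e$. Given $s>0$, define $\alpha,\beta>0$ by
\[
\alpha\beta=s,\qquad\beta-\alpha=\omega,
\]
and put $g=\bG e+\alpha f$ and $h=-\bG^\sT f+\beta e$. These vectors depend only on $(\bG_0,s)$, and they satisfy
\[
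\<h,e\>=\alpha,\qquad\<g,f\>=\beta,\qquad ge^\sT-fh^\sT=\bG_0 .
\]

The map $(\alpha,\beta)\mapsto(s,\omega)$ is a bijection from $(0,\infty)^2$ onto $(0,\infty)\times\reals$. Its Jacobian is $\alpha+\beta$, and $\alpha^2+\beta^2=\omega^2+2s$. The variables $P_fg$, $P_eh$ and $\omega$ are independent and standard Gaussian. Consequently, if $s\sim{\rm Exp}(1)$ is independent of $\bG$, then $(g,h)$ has law
\begin{equation}\label{eq:match}
\sqrt{2\pi}\,(\alpha+\beta)\,{\bf 1}\{\alpha,\beta>0\}\,\gamma_{n+p}(\de g,\de h).
\end{equation}

\subsection{Change of variables}

For $\zeta\in\reals^{n+p}$, let $(u_\zeta,x_\zeta)=T_\bG^{-1}(\zeta)$. If this pair is proper, compute $\bG_0$ and $q$ at it. Here $\overline q>0$, because the determinant in \eqref{eq:Edet} is a nonnegative polynomial in the Gaussian block and is positive at its realized value. Draw $s$ from the density $q(s)e^{-s}/\overline q$, and define $(g_\zeta,h_\zeta)$ as above. We take $(\hg,\hh)=(g_0,h_0)$.

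Let $\Phi(u,x,g,h)$ be continuous with compact support in the open set $\{\alpha>0,\beta>0,\overline q>0\}$. Let $k(\zeta)$ be continuous with compact support. Change variables from $\zeta$ to $(u,x)$ at fixed $\bG$, and then use \eqref{eq:Edet} and \eqref{eq:match} at fixed $(u,x)$:
\begin{align*}
\int k(\zeta)\,\E\,\Phi(u_\zeta,x_\zeta,g_\zeta,h_\zeta)\,\de\zeta
&=\int\E\Big[k(T_{\bG_0})\,\frac{\det M(\bG)}{\overline q}\int_0^\infty\Phi\,q(s)e^{-s}\de s\Big]\de u\,\de x\\
&=\int\E\Big[k(T_{\bG_0})\int_0^\infty\Phi\,q(s)e^{-s}\de s\Big]\de u\,\de x\\
&=\int\E_{g,h}\Big[k(T_{g,h})\,\Phi\,\sqrt{2\pi}\,(\alpha+\beta)\,q(\alpha\beta)\Big]\de u\,\de x .
\end{align*}
In the last line $(g,h)\sim\gamma_{n+p}$. By \eqref{eq:Pi}, $q(\alpha\beta)$ is $\Pi$ times the Jacobian determinant of $T_{g,h}$. That determinant is positive where $\overline q>0$. Changing variables back to $\zeta$ at fixed $(g,h)$ turns the last line into
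\[
\int k(\zeta)\,\E_{g,h}\Big[\sqrt{2\pi}\,(\alpha+\beta)\,\Pi\,\Phi\Big]\de\zeta .
\]
The bracket is evaluated at the solution of $T_{g,h}=\zeta$, and is zero if there is none.

So the two expectations agree for almost every $\zeta$. Both are continuous in $\zeta$, by the inverse function theorem, the compact support of $\Phi$, and dominated convergence. They therefore agree at $\zeta=0$. Neither side charges $\{\overline q=0\}$. This proves $w=\sqrt{2\pi}(\alpha+\beta)\Pi$. The upper bound follows from $\alpha\le\|h\|$, $\beta\le\|g\|$ and $\Pi\le1$.

\subsection{General convex functions}

Choose regular pairs $(F_\eps,J_\eps)$ converging locally uniformly to $(F,J)$. For instance, take Moreau envelopes, mollify them, and add $\eps\|\cdot\|^2$. On $\cP$ the limiting objective has a unique minimizer, so $x_\eps\to x$. The vectors $u_\eps$ are then bounded, and their limit points are dual vectors. Hence $u_\eps\to u$.

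Given $\bG$, the variable $s_\eps$ is a mixture of ${\rm Gamma}(k+1)$ laws with $0\le k<p$. These laws are tight in $(0,\infty)$. Along a subsequence, $s_\eps$ converges in law on $\cP$, jointly with $(\bG,x,u)$, to some $s>0$. Define $\widehat\alpha,\widehat\beta$ from $s$ and $\omega$. Then \eqref{eq:PO} and \eqref{eq:gh} imply Gordon's equations. The bound on the density passes to the limit, by testing against nonnegative continuous functions of compact support. \qed

\section{Proof of the exact law (Lemma \ref{lem:unique} and Theorem \ref{thm:law})}\label{app:law}

\subsection{Proof of Lemma \ref{lem:unique}}

A dual vector for one minimizer is a dual vector for all of them. Almost surely, any $p$ rows of $\bX$ are linearly independent.

Suppose that two minimizers differ by $z\ne0$. The set $I=\{i:\<X_i,z\>=0\}$ has at most $p-1$ elements. For $i\notin I$, the number $\hu_i$ is a subgradient of $\rho$ at two distinct points, so it lies in a fixed countable set. Moreover $\sum_{i\notin I}\hu_iX_i$ lies in the span of $(X_i)_{i\in I}$. For fixed $I$ and fixed coefficients, not all zero, this has probability zero. So $\hu$ vanishes outside $I$, and then $\hu=0$.

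Suppose next that there are two dual vectors. They differ in at least $p+1$ coordinates, and the corresponding residuals are at kinks of $\rho$. So $p+1$ entries of $\bX(\theta_0-\htheta)$ form a vector from a fixed countable set. A fixed nonzero vector in $\reals^{p+1}$ lies in the range of a Gaussian $(p+1)\times p$ matrix with probability zero. Hence $\htheta=\theta_0$. This proves uniqueness on $\cP$.

The event $\cP$ and the vector $\hv=\bX(\theta_0-\htheta)$ depend only on the range of $\bX$. Given this range and an orthonormal basis $U$ of it, $\sqrt n\,\bX=UT$, where $TT^\sT$ is a $p\times p$ Wishart matrix with $n$ degrees of freedom. Then
\[
\htau^2=\hv^\sT U(TT^\sT)^{-1}U^\sT\hv ,
\]
which is $\|\hv\|^2$ divided by an independent $\chi^2_{n-p+1}$ variable. The last claim follows from the invariance of $\bX$ under right multiplication by orthogonal matrices. \qed

\subsection{Proof of Theorem \ref{thm:law}}

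\emph{Part (b).} Apply Theorem \ref{thm:gordon} with $\bG=\sqrt n\,\bX$, $x=(\theta_0-\theta)/\sqrt n$ and $J=0$. Gordon's equations give $e=h/\|h\|$ and $\alpha=\beta=\|h\|$. They reduce to \eqref{eq:sample} with
\[
Z=g,\qquad y=\|h\|^2,\qquad \tau=\|x\|,\qquad b=\alpha\|x\|/\|u\|,\qquad \xi=\alpha f .
\]
Here $\bG_0=ae^\sT$ and $\nabla^2F^*=H^{-1}$. Hence
\[
{\cal D}(s,s')={s'}^{\,p-1}\|a\|^2\det\big((H^{-1}+sP_f)|_{a^\perp}\big)
=c_0\,{s'}^{\,p-1}\prod_{j=1}^{n-2}(1+s\eta_j),
\]
where $c_0>0$ if $a\ne0$, and $c_0=0$ otherwise.

It follows that $\Pi$ is the share of the term of degree $p-1$ in $\prod_j(1+b\eta_j)$. This is the probability stated in (b). It also follows that $q(s)$ is proportional to $s^{p-1}$. So $s=\|\hh\|^2$ has law ${\rm Gamma}(p)$ and is independent of $\bX$.

Let $\varphi_k$ be the $\chi^2_k$ density. By Theorem \ref{thm:gordon}, $(\hg,s)$ has density $2\sqrt{2\pi s}\,\varphi_p(s)\,\Pi$ with respect to $\gamma_n(\de Z)\,\de s$. The pair $(\hZ,y)$ is built in the same way, except that the independent variable has law $\chi^2_{p+1}$. Its density is therefore
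\[
2\sqrt{2\pi y}\;\frac{\varphi_p(y)\,\varphi_{p+1}(y)}{y^{p-1}e^{-y}/\Gamma(p)}\;\Pi
=\frac{2^{1-p}\sqrt\pi\,\Gamma(p)}{\Gamma(p/2)\,\Gamma((p+1)/2)}\;\Pi=\Pi ,
\]
by the duplication formula.

\emph{Part (a).} Apply (b) to $\rho_\eps$, with the same $y$. On $\cP$ the minimizer and the dual vector converge, so $\hZ_\eps\to\hZ$ almost surely. The bound $\varpi\le1$ passes to the limit.

\emph{Part (c).} We use the local limit theorem for a sum $K$ of independent Bernoulli variables with variance $\sigma^2>0$, see \cite{Pit97}. With $\varphi$ the standard normal density and $C$ universal,
\begin{equation}\label{eq:LLT}
\sup_{k\in\mathbb Z}\Big|\sigma\,\prob(K=k)-\varphi\Big(\frac{k-\E K}{\sigma}\Big)\Big|\le\frac C\sigma .
\end{equation}
Mollifying $\rho$ preserves the bounds on $\rho''$, so we may assume the setting of (b). We may also assume that $m/\kappa$ is large. Let $K=\sum_jB_j$ and $\overline D=\sum_iD_i$. By \eqref{eq:interlace},
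\begin{equation}\label{eq:moments}
\E K=\overline D+O(1),\qquad \sigma^2=\sum_iD_i(1-D_i)+O(1).
\end{equation}
The $D_i$ are within a factor $\kappa$ of each other. If $|\overline D-p|\le m/2$, then
\[
\sum_iD_i(1-D_i)\ge\frac{\overline D(n-\overline D)}{\kappa n}\ge\frac m{8\kappa},
\]
and \eqref{eq:LLT} gives the claim. Otherwise, $\sigma^2\le m+|\overline D-p|+O(1)$, and Chebyshev's inequality gives $\varpi\le C/m$. \qed

\section{Proof of the variance formula (Theorem \ref{thm:var})}\label{app:var}

Let $\Delta=C_0(\sqrt{mt}+t)$, with $C_0$ a large universal constant. Let $\cT$ be the set of $\tau>0$ for which some $b$ satisfies $\max(|\nu-p|,|\mu-p|)\le\Delta$. We show that $\prob(\cP,\htau\notin\cT)\le e^{-t}$.

If $\Delta\ge n$, letting $b\to0$ shows that $\cT=(0,\infty)$. So assume $\Delta<n$. Fix $\tau\notin\cT$, and put
\[
r(b)=|\nu-p|+|\mu-\nu|>\Delta,\qquad \cB=\{b>0:\nu(\tau,b)\le2n\}.
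\]
The set $\cB$ is an interval, since $\nu$ is continuous and nondecreasing in $b$.

\subsection{A uniform estimate at fixed $\tau$}

Let $\phi=\xi$ if $p\le n/2$, and $\phi=a$ otherwise. In both cases $S=\<Z,\phi\>-\|\phi\|^2$, and the quantities in Lemma \ref{lem:conc} satisfy $N+M\le2m+3r$.

Let $s=C_1t$, with $C_1$ a large universal constant. Since $\xi_i$ has a fixed sign and a monotone modulus in $b$,
\[
\E\big(\xi_i(b)-\xi_i(b')\big)^2\le|\nu(b)-\nu(b')| .
\]
The difference $\xi_i(b)-\xi_i(b')$ is a $1$-Lipschitz function of $Z_i$. If its modulus exceeds $e^{-2s}$ somewhere in $[-2\sqrt s,2\sqrt s]$, then its second moment exceeds $ce^{-9s}$.

Choose a net of $\cB$ on which consecutive values of $\nu$ differ by less than $ce^{-9s}$. It has at most $Cne^{9s}$ points. Apply Lemma \ref{lem:conc} at each of them, with $12s$ in place of $s$. On the event $\max_i|Z_i|\le2\sqrt s$, passing to the nearest point of the net changes the quantities involved by $O(1)$. Hence, outside a set of $\gamma_n$-measure $Ce^{-s}$,
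\begin{equation}\label{eq:unif}
\big|\|\phi\|^2-N\big|+\big|\<Z,\phi\>-M\big|\le C\big(\sqrt{(m+r)s}+s\big)\qquad\text{for all }b\in\cB .
\end{equation}

Let $\cG$ be the set of $(Z,y)$ that satisfy \eqref{eq:unif} and
\[
|y-p|\le C(\sqrt{ms}+s)\ \text{ if }p\le n/2,\qquad
\big|\|Z\|^2-y-m\big|\le C(\sqrt{ms}+s)\ \text{ otherwise}.
\]
By Lemma \ref{lem:unique} and Corollary \ref{cor:transfer}, $\prob(\cP,(\hZ,y)\notin\cG)\le e^{-t}/2$.

When $\phi=a$, use $\|\xi\|^2=\|Z\|^2-2\<Z,a\>+\|a\|^2$ and $\nu-p=m-2M+N$. In both cases we obtain, on $\cG$ and for all $b\in\cB$,
\begin{equation}\label{eq:rel}
\big|(\|\xi\|^2-y)-(\nu-p)\big|+\big|S-(\mu-\nu)\big|\le\frac{\Delta+r}{10}\le\frac r5 .
\end{equation}

\subsection{The sign of $S$ is deterministic}

Call $b$ a \emph{root} for $(Z,y)\in\cG$ if $\|\xi\|^2=y$ at $(\tau,b)$. Every root lies in $\cB$. Indeed, where $\nu=2n$ we have $r\le4n$, so \eqref{eq:rel} gives $\|\xi\|^2>y$, and $\|\xi\|^2$ is nondecreasing in $b$.

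At a root, \eqref{eq:rel} gives $|\nu-p|\le r/5$, so $|\mu-\nu|\ge4r/5$. Hence $S$ is nonzero and has the sign of $\mu-\nu$.

Suppose that two elements of $\cG$ had roots $b_1,b_2$ at which the signs differ. Then $\mu=\nu$ at some $b_0$ between $b_1$ and $b_2$. At $b_0$ we have $r=|\nu-p|$. By \eqref{eq:rel}, $\|\xi\|^2-y$ has there the sign of $\nu-p$, for both elements. By monotonicity, $b_1$ and $b_2$ then lie on the same side of $b_0$, a contradiction. So $S$ has one and the same sign at all roots of all elements of $\cG$.

\subsection{Conclusion}

On $\cP$, a root for $(\hZ,y)$ exists almost surely. To see this, note that $\|\xi\|\to0$ as $b\to0$. The vector $\hv=\htau\ha$ does not minimize $F$, since $0$ is not a dual vector. So $F(\tau a)<F(\hv)$ for large $b$. By convexity, $\<\hxi,\tau a\><\<\hxi,\hv\>=0$. Therefore $\<\hxi,\xi\>>\<\hxi,\hZ\>=y$, which implies $\|\xi\|^2>y$. Continuity gives a root.

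Lemma \ref{lem:sign} now shows that, for each $\tau\notin\cT$,
\[
\prob(\cP,\htau>\tau)\le e^{-t}/2\qquad\text{or}\qquad\prob(\cP,\htau<\tau)\le e^{-t}/2 .
\]
By Lemma \ref{lem:unique}, the law of $\htau$ on $\cP$ has no atoms. The values of $\tau$ with the first property thus form a half-line to which this law gives mass at most $e^{-t}/2$. The same holds for the second property. The two half-lines cover the complement of $\cT$. \qed

\section{Proof of the rates and of convergence in total variation}\label{app:rates}

Write $\Lambda(\lambda)=\big(\|a\|^2-\|Z\|^2+y,\ \|\xi\|^2-y\big)$. Its zeros are the solutions of \eqref{eq:sample}. Let $\lambda_*$ correspond to $(\tau_*,b_*)$. By Brouwer's theorem, $\Lambda$ has a zero in any ball centered at $\lambda_*$ on whose boundary $\<\Lambda(\lambda),\lambda-\lambda_*\>>0$.

\subsection{Proof of Theorem \ref{thm:all}}

Constants depend on $\kappa$, and $\prob(\cP)=1$. Apply Lemma \ref{lem:conc} at $\lambda_*$, with $\phi$ chosen as in Appendix \ref{app:var}. Combine it with Lemma \ref{lem:unique} and the second bound in Corollary \ref{cor:transfer}. With probability at least $1-e^{-t}$, for $Z=\hZ$ and $\lambda=\lambda_*$,
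\[
\|\Lambda\|+|S|\le C\sqrt{mt},\qquad \|\xi\|^2\asymp p,\qquad \|a\|^2\asymp n-p .
\]

For $\|\lambda-\lambda_*\|\le1$, all values of $\Psi'$ are comparable, and so are all values of $1-\Psi'$. Since $\mu(\tau_*,b_*)=p$, we get $D_i\asymp p/n$ and $1-D_i\asymp(n-p)/n$. By \eqref{eq:dxi}, the derivatives of $a$ and $\xi$ have norm $O(\sqrt m)$ as long as $\|a\|$ and $\|\xi\|$ keep their orders. So they keep their orders in a ball of small constant radius.

In this ball $A\asymp Q\asymp m$. By Cauchy--Schwarz,
\[
|B|\le\sqrt A\,\|\xi\|\qquad\text{and}\qquad|B-S|\le\sqrt Q\,\|a\| ,
\]
and one of these gives $|B|\le Cm+|S|$. Since $2S=\|Z\|^2-\|a\|^2-\|\xi\|^2$, the derivatives of $S$ are $O(m+|S|)$. If the radius and $t/m$ are small enough, then $|S|\le\min(A,Q)$ throughout the ball.

The symmetric part of \eqref{eq:jac} is then at least $cmI$. So $\Lambda$ has a zero within $C\sqrt{t/m}$ of $\lambda_*$. By Lemma \ref{lem:sign}, this zero is $(\htau,\hb)$. \qed

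\subsection{Proof of Theorem \ref{thm:prop}(a)}

Let $L(\lambda)=(\E a_1^2,\E\xi_1^2)$, where the expectation is over $(W_1,Z_1)$. Then $L(\lambda_*)=(1-1/\delta,1/\delta)$ and $\E a_1\xi_1=0$ at $\lambda_*$. By \eqref{eq:jac} and dominated convergence, $L$ is differentiable at $\lambda_*$. The symmetric part of its Jacobian is
\[
2\,\diag\big(\E D_1a_1^2,\ \E(1-D_1)\xi_1^2\big).
\]
Both entries are positive. If the first vanished, then for almost every value $w$ of $W_1$ we would have $\Prox(z;b_*)=w$ for almost all $z$ with $\Psi'(z;b_*)>0$. This would make $W_1$ constant. If the second vanished, then $\rho(\Prox(\cdot\,;b_*))$ would be constant, and so would $\rho$. This contradicts \eqref{eq:FP}.

Hence, on a small closed ball $\cU$ around $\lambda_*$,
\begin{equation}\label{eq:mono}
\<L(\lambda)-L(\lambda_*),\lambda-\lambda_*\>\ge c\|\lambda-\lambda_*\|^2 .
\end{equation}
In particular, for small $\eta$,
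\begin{equation}\label{eq:zero}
\sup_\cU\big\|\Lambda/n-L+L(\lambda_*)\big\|\le\eta\quad\Longrightarrow\quad
\Lambda\text{ has a zero within }C\eta\text{ of }\lambda_* .
\end{equation}
This implication uses only the continuity of $\Lambda$. It remains true if $\Lambda$ is computed with $\rho_\eps$.

The conditional means of $a_i^2$ and $\xi_i^2$ given $W_i$ are Lipschitz on $\cU$, with constant $C(1+\Psi(W_i;1)^2)$. By the standard bounds for such classes \cite{VW96}, their averages converge to $L$ uniformly on $\cU$. Under the fourth moment assumption the rate is $O_P(n^{-1/2})$.

Now condition on a non-constant $W$ for which these averages are bounded on $\cU$. As $\eps\to0$, the conditional means for $\rho_\eps$ converge uniformly to those for $\rho$. Use Lemma \ref{lem:conc}, a net of $\cU$ of polynomial size, and \eqref{eq:dxi}. Outside a set of $\gamma_n$-measure $n^{-3}$, the quantities $\|a\|^2$, $\|\xi\|^2$ and $\|Z\|^2$ are then within $C\sqrt{n\log n}$ of their conditional means, uniformly on $\cU$.

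Apply Corollary \ref{cor:transfer}, \eqref{eq:zero} and Lemma \ref{lem:sign} to $\rho_\eps$. For all small $\eps$, with conditional probability at least $1-C/n$, the pair $(\htau_\eps,\hb_\eps)$ is within $C\eta$ of $(\tau_*,b_*)$. Here $\eta$ depends only on $n$, $p$ and $W$. It is $o_P(1)$ in general, and $O_P(\sqrt{\log n/n})$ under the additional assumptions.

By Fatou's lemma, with the same probability this holds along a sequence $\eps\to0$. Along that sequence, $\htheta_\eps-\theta_0$ and $\hu_\eps$ are bounded and bounded away from zero. Any limit point is a proper pair for $\rho$. So $\cP$ holds, and $(\htau,\hb)$ obeys the same bound. \qed

\subsection{Proof of Theorem \ref{thm:prop}(b)}

Let $Z\sim\gamma_n$ be independent of $W$. We first treat the losses $\rho_{\eps_n}$, for any sequence $\eps_n$ that tends to zero fast enough.

Smoothing does not increase the variation of $\Psi'(\cdot\,;1)$. By \eqref{eq:rescale}, the functions $\Psi_\eps'(\cdot\,;b)$ then have uniformly bounded variation for $\lambda\in\cU$. By Helly's theorem, they converge almost everywhere to $\Psi'(\cdot\,;b_0)$ as $(\eps,b)\to(0,b_0)$.

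We take $\eps_n$ so small that, uniformly on $\cU$, replacing $\rho$ by $\rho_{\eps_n}$ changes $\E D_1$ by at most $1/n$. We also require that it change $\xi$ by at most $1/n$ in norm, with probability tending to one.

The functions $(w,z)\mapsto k(w+\tau z)$, where $k$ is bounded and has bounded variation, form a Donsker class. Indeed, they lie in a multiple of the closed symmetric convex hull of the indicators of half-planes \cite[Section 2.10]{VW96}. The functions $z\Psi(w+\tau z;b)/\tau$, $\lambda\in\cU$, also form a Donsker class, since they are Lipschitz in $\lambda$ with a square integrable constant. By Stein's lemma, $D_1-Z_1\xi_1$ has mean zero for every $\lambda$.

Fix $R>0$, and let $y=p+s\sqrt n$ with $|s|\le R$. By the uniform law of large numbers and \eqref{eq:zero}, the sample equations for $\rho_{\eps_n}$ have a solution $\lambda(y)=\lambda_*+o_P(1)$, uniformly in $s$. At this solution $\<Z,\xi\>=y$. Asymptotic equicontinuity therefore gives, uniformly in $s$,
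\[
\frac1{\sqrt n}\Big(\sum_iD_i-p\Big)=s+\frac1{\sqrt n}\sum_i(D_i-Z_i\xi_i)=s+\zeta_n+o_P(1).
\]
Here $\zeta_n$ is the same normalized sum, computed with $\rho$ at $\lambda_*$. It is tight and does not depend on $s$. Similarly,
\[
\frac1n\sum_iD_i(1-D_i)\to\sigma_*^2:=\E D_1(1-D_1)\big|_{\lambda_*},
\]
and $\sigma_*^2>0$ by assumption.

By Theorem \ref{thm:law}(b), \eqref{eq:LLT} and \eqref{eq:moments}, uniformly in $|s|\le R$,
\[
\sqrt n\,\varpi(Z,p+s\sqrt n)=\frac1{\sigma_*}\,\varphi\Big(\frac{s+\zeta_n}{\sigma_*}\Big)+o_P(1).
\]
Integrate over $|s|\le R$ and let $R\to\infty$. The conditional density $\int\varpi(Z,y)\,\de y$ of $\hZ_{\eps_n}$ given $W$ is then at least $1-o_P(1)$. So the total variation distance between $(W,\hZ_{\eps_n})$ and $(W,Z)$ tends to zero.

For fixed $n$, we have $\hZ_\eps\to\hZ$ almost surely on $\cP$. Define $\hZ$ arbitrarily outside $\cP$. Testing against bounded continuous functions gives
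\[
d_{\rm TV}\big((W,\hZ),(W,Z)\big)\le\prob(\cP^c)+\liminf_{\eps\to0}\,d_{\rm TV}\big((W,\hZ_\eps),(W,Z)\big).
\]
The first term tends to zero by part (a). The second tends to zero because $\eps_n$ may be chosen as small as we wish. A maximal coupling, conditionally on $W$, gives $\prob(\cP,\hZ=Z)\to1$.

Finally, with probability tending to one, $(\htau,\hb)$ corresponds to a point $\widehat\lambda\in\cU$ that solves the sample equations for the i.i.d.\ pairs $(W_i,Z_i)$, with $y=p+O_P(\sqrt n)$. Under the additional assumptions, the left side of \eqref{eq:zero} is $O_P(n^{-1/2})$ for these data. Then \eqref{eq:mono} gives $\widehat\lambda-\lambda_*=O_P(n^{-1/2})$. \qed

\end{document}
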